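\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\title{When Should a Problem Have a Deadline?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent solves a problem by privately opening costly approaches and dividing his effort among them. A principal commits to a bonus that depends on the date of success. Wu (2026) finds the best contract among those with an interior response and leaves open the general problem, which allows deadlines and uneven search. I study that problem with no restriction on the agent's strategy, over all bonuses that give him no reason to hide a success. An optimal contract exists. When difficulty is known, first-order conditions characterize incentive compatibility globally, and Wu's contract is the unique optimum if the cost of exploration exceeds an explicit threshold. Below a second, nearby threshold, no interior contract is optimal. When exploration is cheap, every optimal contract expires at a finite date and exploration stops for good, although efficient exploration never does. For any prior on difficulty, I derive the cost of implementing rectangular search paths and show that interior contracts are never optimal when exploration is cheap.
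\end{abstract}

\section{Introduction}
\begin{quote}
\textit{I love deadlines. I love the whooshing noise they make as they go by.}

\hfill{\small--- Douglas Adams}
\end{quote}

Grants, venture rounds and prizes come with expiry dates. The usual explanations are that the agent would otherwise shirk or divert funds, or that repeated failure makes the project not worth continuing. Neither need apply to creative work. Consider a scientist who is happy to work, on a problem that is known to be solvable and that it is never efficient to abandon. The only friction is that finding a new line of attack is costly to him, so he stays with the old ones for too long. Should his reward expire?

Wu (2026) provides a model in which to ask this question. An agent trades off the breadth of his search against its depth, and a principal chooses a time-varying share of the value of success. Wu solves for the best contract among those with an \emph{interior} response: the agent always opens some new approaches, always revisits old ones, and keeps all of them at the same depth. With known difficulty, the share falls smoothly to a positive limit. Wu points out that this class excludes deadlines, and that a general treatment must let each approach have its own depth. He leaves the general contract as an open problem.

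This paper studies that problem. The agent may pause exploration, rush it, idle, or leave approaches at different depths, so his private state is a function. The principal may use any share whose present value does not rise over time. This is without loss if the agent can delay reporting a success, and it admits all of Wu's interior contracts as well as arbitrary deadlines.

I first characterize incentive compatibility. The conditions are linear in the contract: the marginal value of an approach never exceeds its cost, and equals its cost whenever the agent is exploring. With known difficulty, these local conditions rule out every global deviation (Theorem~\ref{thm:ic}).

I then identify what deadlines are for. A reward for success by date $t$ is a cheap way to encourage breadth when that event is informative about breadth. While the agent explores, incentive compatibility fixes the timing of rewards. While he pauses, the principal can move them forward to the most informative date, which creates a deadline. This gives a formula for the cost of implementation under any prior on difficulty. It also implies that, for every prior, no interior contract is optimal when exploration is cheap (Theorem~\ref{thm:cost}).

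The main results concern known difficulty. If the cost of exploration is above an explicit threshold, Wu's contract is the unique optimum over all contracts and strategies. If it is below a second threshold, no interior contract is optimal (Theorem~\ref{thm:threshold}). With a normalized discount rate of one, the two thresholds are about $0.120$ and $0.117$. If the cost is small, every optimal contract has a terminal deadline and the agent stops exploring forever (Theorem~\ref{thm:terminal}). So the principal lets a solvable problem go unsolved with positive probability, and she does so when new ideas are cheap.

These results do not give the optimal contract in closed form below the thresholds, and they are less complete under unknown difficulty. Section~\ref{sec:conclusion} says what remains open.

Section~\ref{sec:model} presents the model and Section~\ref{sec:ic} the agent's problem. Section~\ref{sec:cost} derives the cost of incentives. Section~\ref{sec:known} studies the optimal contract under known difficulty. Proofs are in the appendix.

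\subsection{Related Literature}
The closest paper is Wu (2026). The technology, the functions $I$ and $\Phi$ below, the interior contract, and the proposal to track a full depth profile are his. I also adapt two of his arguments, as noted in the proofs. Sadler (2021) studies incentives when moving to a new idea costs time, and Manso (2011) studies rewards for exploration in two periods.

Deadlines are familiar in dynamic agency. In Bergemann and Hege (2005), H\"orner and Samuelson (2013), and Halac, Kartik and Liu (2016), experimentation ends as the parties grow pessimistic. In Green and Taylor (2016) and Kim and Taylor (2026), a deadline limits the rents from diverting funds. Theorem~\ref{thm:terminal} has neither pessimism about feasibility nor a benefit from shirking. Bonatti, Cetemen and Toikka (2026) allow a project to be restarted, but there progress is public and the principal decides on resets.

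The idea of concentrating pay on the event with the best likelihood ratio goes back to Innes (1990). Hoffmann, Inderst and Opp (2021) use it to time the compensation for a persistent action. Here the agent acts continually, and the principal must stop him from exploring in order to retime his rewards. Methodologically, I use the two-step approach of Grossman and Hart (1983) and justify a first-order approach, as Rogerson (1985) and Georgiadis, Ravid and Szentes (2024) do in static settings. The first-order conditions have the form familiar from monotone control (Bank and Riedel, 2001), and Lemma~\ref{lem:order} uses the workload formula of Lindley (1952).

\section{Model}\label{sec:model}

\paragraph{Exposition} A principal (she) hires an agent (he) to solve a problem. Approaches are indexed by $y\ge0$ in the order in which they are opened. Opening them costs the agent $c\in(0,1)$ per unit. He has a unit flow of free effort. The \emph{depth} $D(y,t)$ is the effort spent on approach $y$ by date $t$. Given the difficulty parameter $\lambda$, the probability of no success by $t$ is
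\[
S_\lambda(t)=e^{-\Lambda_\lambda(t)},\qquad \Lambda_\lambda(t)=\int_0^\infty\bigl(1-e^{-\lambda D(y,t)}\bigr)\dd y .
\]
The common prior on $\lambda$ is any distribution on $[0,\bar\lambda]$ that is not concentrated at zero. Write $S=\E S_\lambda$ and $F=1-S$. When difficulty is known, I choose time units so that $\lambda=1$ and drop the subscript.\footnote{I measure breadth in expected valid approaches. In Wu's notation, my $c$ is $c/\nu_0$ and my $\lambda$ is $\nu_0\lambda$. With known difficulty, my $r$ is $r/(\nu_0\lambda)$.}

\paragraph{States and Strategies} A strategy consists of a \emph{breadth} path $x$ and a measurable depth profile $D\ge0$. The path is nondecreasing and left-continuous, with $x(0)=0$. The profile is nondecreasing in $t$, vanishes for $y>x(t)$, and satisfies $\int(D(y,t)-D(y,s))\dd y\le t-s$ for $s<t$. The principal observes neither.

\paragraph{Contracts and Payoffs} Success is worth one, and both parties discount at rate $r>0$. A \emph{contract} is a share $\alpha(t)\in[0,1]$ paid for success at $t$, such that $a(t)=e^{-rt}\alpha(t)$ is nonincreasing. Let $m=-\mathrm{d}a$, a measure on $(0,\infty)$. A contract is then a portfolio of promises, with $m(\mathrm{d}t)$ paid if success arrives by $t$. A \emph{deadline} is an atom of $m$, and a \emph{terminal deadline} is a date after which $\alpha=0$. Payoffs are
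\[
U_A=\int F\dd m-c\int e^{-rt}S\dd x,\qquad
U_P=\int_0^\infty re^{-rt}F\dd t-\int F\dd m .
\]
The principal chooses a contract and a best response to it to maximize $U_P$.

\paragraph{Interior Contracts} A path is \emph{rectangular} if it is continuous and $x(t)/t$ is positive and nonincreasing. All open approaches can then be kept at depth $t/x(t)$, and $F(t)=P(x(t),t)$, where
\[
P(x,t)=1-\E\exp\bigl(-x(1-e^{-\lambda t/x})\bigr).
\]
A rectangular path is \emph{interior} if it is piecewise $C^1$ with $0<\dot x<x/t$. Define
\[
I=\frac{c\,\bigl(r(1-P)+P_t\bigr)}{rP_x},\qquad \Phi=P(1-I),\qquad R=\frac{P}{P_x}.
\]
Let $x^*(t)$ maximize $\Phi(\cdot,t)$. If $x^*$ is interior, Wu's contract is
\begin{equation}\label{eq:wu}
\alpha^*(t)=\int_t^\infty re^{-r(s-t)}I(x^*(s),s)\dd s .
\end{equation}

\paragraph{Discussion} Suppose the agent can delay reporting a success. He then reports when its discounted reward is highest. Replacing $a(t)$ by $\sup_{s\ge t}a(s)$ leaves his incentives and payments unchanged and makes him willing to report at once. This is the reason for requiring $a$ to be nonincreasing. The share itself may rise at any rate up to $r$. Since effort is free and ties are broken for the principal, the agent keeps working on existing approaches after a terminal deadline.

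\section{Incentive Compatibility}\label{sec:ic}

\subsection{The Order of Work}
Given a breadth path, the agent should always work on his shallowest approach.

\begin{lemma}\label{lem:order}
Fix $x$. One depth profile maximizes $\Lambda_\lambda(t)$ for all $\lambda$ and $t$ simultaneously. It gives
\begin{equation}\label{eq:lindley}
\Lambda_\lambda(t)=\int_0^\infty\lambda^2e^{-\lambda z}\,w(t,z)\dd z,\qquad w(t,z)=\inf_{s\le t}\{z\,x(s)+t-s\}.
\end{equation}
\end{lemma}

Switching a best response to this profile weakly improves both terms of $U_A$. It therefore leaves the expected payment unchanged and weakly raises $U_P$. So I identify a strategy with its breadth path. Call a path \emph{regular} if it is continuous and grows at most linearly.

\begin{lemma}\label{lem:exist}
Every contract has a best response, and every best response is regular. An optimal contract exists.
\end{lemma}

For a regular path, define the \emph{working depth} $\ell$ and its running maximum $\zeta$ by
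\[
\ell(t)=\inf_{s<t}\frac{t-s}{x(t)-x(s)},\qquad \zeta(s,t)=\max_{s\le s'\le t}\ell(s'),
\]
with $\ell(t)=\infty$ if $x(t)=0$. The agent works at depth $\ell(t)$ at date $t$, and an approach opened at $s$ has depth $\zeta(s,t)$ at $t$. On a rectangular path, $\ell(t)=t/x(t)$ is nondecreasing. In general $\ell$ can fall, and older approaches then wait until newer ones catch up.

\subsection{First-Order Conditions}
Let $v(z)=1-e^{-z}-ze^{-z}$. One more approach opened at $s$ raises $\Lambda_\lambda(t)$ by $v(\lambda\zeta(s,t))$, net of the effort it draws from the others. The agent values this because success earns the bonus and spares him later exploration costs. The marginal value and the marginal cost of an approach opened at $s$ are therefore
\[
V(s)=\E\int_{[s,\infty)}v\bigl(\lambda\zeta(s,t)\bigr)\,\mu_\lambda(\mathrm{d}t),\qquad k(s)=ce^{-rs}S(s),
\]
where $\mu_\lambda(\mathrm{d}t)=S_\lambda(t)\bigl(m(\mathrm{d}t)+ce^{-rt}\mathrm{d}x(t)\bigr)$ and $0\cdot\infty=0$.

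\begin{theorem}\label{thm:ic}
Fix a contract and a regular path $x$. If $x$ is a best response, then
\begin{equation}\tag{IC}
V(s)\le k(s)\ \text{ for all }s>0,\ \text{ with equality on the support of }\mathrm{d}x .
\end{equation}
Conversely, (IC) implies that $x$ is a best response among all strategies if (a) difficulty is known, or (b) $x$ is rectangular.
\end{theorem}

Sufficiency does not follow from a direct concavity argument, because a deviation changes the probability of surviving to pay later costs. The proof of (a) raises the working depth continuously until no approach is ever revisited. The effect of a deviation can then be integrated exactly, and each step of the way only overstates the gain from deviating.

Given $x$, condition (IC) is linear in $m$. With known difficulty, the cheapest contract for any path therefore solves a linear program.

\section{Deadlines and the Cost of Incentives}\label{sec:cost}
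This section allows any prior. Fix a rectangular path. A promise for success by $t$ costs the principal $P$ and raises the marginal value of breadth by $P_x$. So $R=P/P_x$ is the price of incentives at $t$. Define two measures, with functions evaluated at $(x(t),t)$:
\[
\eta(\mathrm{d}t)=P_x\,m(\mathrm{d}t),\qquad \gamma(\mathrm{d}t)=re^{-rt}P_xI\dd t .
\]
The first is the incentive that the contract supplies, and the second is the incentive that the path requires. Both $V(s)-\eta[s,\infty)$ and $k(s)-\gamma[s,\infty)$ equal $\int_s^\infty ce^{-rt}P_x\dd x$. So (IC) becomes
\begin{equation}\label{eq:rectic}
\eta[s,\infty)\le\gamma[s,\infty),\ \text{ with equality on the support of }\mathrm{d}x .
\end{equation}
Call a maximal interval $[t_1,t_2)$ on which $x$ is constant a \emph{pause}. Condition \eqref{eq:rectic} says that $\eta=\gamma$ outside pauses, and that within a pause incentives may be supplied earlier than they are required.

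The principal should then use the lowest price seen so far in the pause,
\[
\underline R(t)=\min\{R(x(s),s):s\le t,\ x(s)=x(t)\}.
\]
Let $d(t)$ be the latest date attaining this minimum. The \emph{frontloaded schedule} for $x$ takes $\eta$ to be the image of $\gamma$ under $d$. It has a deadline at the start of each interval on which $R>\underline R$.

\begin{theorem}\label{thm:cost}
For any prior:
\begin{enumerate}
\item[(i)] A contract that induces the rectangular path $x$ pays at least $\int\underline R\dd\gamma$ in expectation. The frontloaded schedule pays exactly this amount, and it induces $x$ whenever its share is at most one. The principal then earns
\begin{equation}\label{eq:payoff}
\int_0^\infty re^{-rt}\Phi(x(t),t)\dd t+\int(R-\underline R)\dd\gamma .
\end{equation}
\item[(ii)] If an optimal contract induces an interior path, then $\Phi_x=0$ and $R_t\le0$ at every point of that path.
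\item[(iii)] For all sufficiently small $c$, no optimal contract induces an interior path.
\end{enumerate}
\end{theorem}

The first term in \eqref{eq:payoff} is Wu's objective. The second is the value of deadlines, and it is zero on interior paths.

To see (ii), suppose $R_t>0$ somewhere on the path. The principal can have the agent explore a little faster, set a deadline, and let him pause until he is back on the original path. Over a window of length $\varepsilon$, this distorts search at a cost of order $\varepsilon^3$ and saves rents of order $\varepsilon^2$.

The condition $R_t>0$ says that $\log P$ is locally submodular: success by a later date is weaker evidence of breadth. This must happen at some date if the agent searches broadly, because he then succeeds eventually whether or not he opens the marginal approach. Cheap exploration makes search broad, which gives (iii).

\section{The Optimal Contract Under Known Difficulty}\label{sec:known}
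I now compare all contracts and all responses, rectangular or not.

\subsection{Costly Exploration}
For a depth $z>0$, write $v=v(z)$ and
\[
h=e^{-z},\qquad g=\frac{1-h}{z},\qquad \rho=\frac{zh}{v},\qquad b=z(1+\rho).
\]
Let $H_0=H_0(z)$ be the positive root of $H=b(1-e^{-H})$. At a rectangular state with depth $z$, the price $R$ is rising exactly when $\Lambda>H_0$. Define
\begin{align*}
\underline c(r)&=\sup_{z>0}\ \frac{rv}{r+h+\rho e^{H_0}(r+g)},\\
\overline c(r)&=\sup_{z>0}\ \frac{rv}{r+h+\rho e^{H_0}\bigl(r+g(b-1)/H_0\bigr)}.
\end{align*}

\begin{theorem}\label{thm:threshold}
Suppose difficulty is known.
\begin{enumerate}
\item[(i)] If $c\ge\overline c(r)$, then $x^*$ is interior and \eqref{eq:wu} is the unique optimal contract.
\item[(ii)] If $c<\underline c(r)$, then no optimal contract induces an interior path.
\end{enumerate}
The thresholds satisfy
\[
0<\underline c\le\overline c\le\min\Bigl\{\frac1{1+e},\ \frac{r+1}{r+1/2}\,\underline c\Bigr\}.
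\]
\end{theorem}

The gap between the thresholds vanishes as $r$ grows. It is already small at $r=1$, where numerical evaluation gives $\underline c\approx0.117$ and $\overline c\approx0.120$. Part (i) covers Wu's known-difficulty example, in which the normalized cost is about $0.59$.

The difficulty in (i) is that the principal might use deadlines, uneven search, or both. The proof values each approach by what it adds to the approaches opened before it. It bounds the rent generated by that approach using only two features of the history: the depth and the size of the shallowest group. If the group is too small for a deadline to help, the approach is worth no more than it would be in a rectangle. If the group is large enough, the approach generates more rent than surplus whenever $c\ge\overline c$.

\subsection{Cheap Exploration}
With known difficulty, efficient search opens approaches at a constant rate forever. The optimal interior contract, when it exists, also keeps exploration going, with a share that tends to $c$ (Wu, 2026). When $c$ is small, the unrestricted optimum does the opposite.

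\begin{theorem}\label{thm:terminal}
Suppose difficulty is known. For every $r$ there is $c_0>0$ such that, if $c<c_0$, every optimal contract has a terminal deadline and the agent opens no approach after date $T=1+2\log(1/c)$. The problem remains unsolved forever with probability $e^{-x(T)}>0$.
\end{theorem}

Cheap exploration leads the principal to induce a very broad search early on. Further approaches then matter only in the unlikely event that the early ones fail. To have them opened, she must leave a bonus in place for that event. Because the present value of the bonus cannot rise, she must also pay it for every earlier success. The benefit of late exploration is thus weighted by the probability of failure, while its rent is not. The proof takes any contract that does not expire and constructs one that leaves early search unchanged, offers a weakly lower share at every date, and earns strictly more.

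\section{Discussion and Future Work}\label{sec:conclusion}
Deadlines can be optimal even when the agent wants to work and the problem is surely solvable. They let the principal pay for breadth at the dates when success is most informative about it. With known difficulty, this consideration leaves Wu's contract intact when exploration is costly, and overturns its long-run predictions when exploration is cheap.

Three questions remain. First, I have not determined the exact shape of the optimal contract for $c<\overline c$, including the number of deadlines and whether the induced path is rectangular. Second, under unknown difficulty I prove that (IC) is sufficient only for rectangular paths, and I do not extend Theorems~\ref{thm:threshold} and~\ref{thm:terminal}. Third, if success is publicly observed, the principal could also use bonuses whose present value sometimes rises. The agent might then reorder his work, and Lemma~\ref{lem:order} would no longer describe his behavior.

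\appendix
\section{Appendix: Omitted Proofs}
I use the following facts about the functions in Section~\ref{sec:known}. First, $1-h=v(1+\rho)$, and $v\le z/e$ because $v'=zh$. Second, $b=z(1-h)/v$ is the mean of a Poisson$(z)$ variable conditioned to be at least two. So $b\ge2$ and $b$ is increasing. Third, $\rho'=-(h/v)(b-1)=-\rho(b-1)/z$. Hence $\rho$, $z\rho$ and $\rho b=z\rho(1+\rho)$ are decreasing, as is $g$.

Throughout, $\kappa$ denotes a positive constant, $t^\circ=\sup\{t:x(t)=0\}$, and $s(y)=\inf\{t:x(t)\ge y\}$ is the date at which approach $y$ is opened.

\subsection{Omitted Proofs in Section~\ref{sec:ic}}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Fix $s\le t$. Approaches opened before $s$ contribute at most $z$ each to $\int\min\{D(y,t),z\}\dd y$. The others have received at most $t-s$ effort in total. So this integral is at most $w(t,z)$. Since $1-e^{-\lambda D}=\int_0^\infty\lambda^2e^{-\lambda z}\min\{D,z\}\dd z$, formula \eqref{eq:lindley} is an upper bound.

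The function $w(t,\cdot)$ is concave and vanishes at zero. Its right derivative $w_z$ is at most $x(t)$. It is also nondecreasing in $t$: for $t'>t$, the function $w(t',\cdot)-t'$ is the minimum of $w(t,\cdot)-t$ and a concave function whose slopes are at least $x(t)$. Set $D(y,t)=\sup\{z:w_z(t,z)>y\}$, or zero if this set is empty. Then $D$ is nondecreasing in $t$, vanishes for $y>x(t)$, and satisfies $\int\min\{D,z\}\dd y=w(t,z)$. Total effort is $w(t,\infty)=(t-t^\circ)^+$, so $D$ is feasible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
The function $\Lambda_\lambda$ is $\bar\lambda$-Lipschitz. If $x(j+1)-x(j)>e^{r+\bar\lambda}/c$ for an integer $j$, the costs incurred on $[j,j+1)$ exceed $e^{-rj}S(j)$. This is more than all bonuses earned after $j$, so it is strictly better to stop exploring at $j$. We may thus restrict attention to paths that obey this bound for every $j$.

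By Helly's theorem, these paths and the functions $a$ form compact sets under convergence at continuity points. Along a convergent sequence, $w$ converges pointwise. So $F$ converges locally uniformly, with uniformly bounded density. Since $\int F\dd m=\int a\dd F$ and the tails are uniformly small, both payoffs are jointly continuous. Best responses and an optimal contract therefore exist.

Suppose $x$ jumps by $J$ at $s$, and spread the jump evenly over $[s,s+\varepsilon]$. This leaves $w(t,z)$ unchanged for $z\ge\varepsilon/J$ and lowers it by at most $\varepsilon$ otherwise. So $F$ changes by $O(\varepsilon^2)$ uniformly, while discounting saves at least $\kappa\varepsilon$. Hence best responses are continuous.
\end{proof}

\paragraph{The working depth} Let $x$ be regular. By definition, $\ell(t)\ge z$ if and only if $t$ minimizes $zx(s)-s$ over $[0,t]$. Thus $\ell$ is upper semicontinuous. If $\sigma(t,z)$ is the last minimizer over $[0,t]$, then $\zeta(s,t)\ge z$ if and only if $s\le\sigma(t,z)$. For almost every $z$, the concave function $w(t,\cdot)$ is differentiable, the minimizer is unique, and $w_z(t,z)=x(\sigma(t,z))$. So we may take
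\begin{equation}\label{eq:depth}
D(y,t)=\zeta(s(y),t).
\end{equation}
For a continuous perturbation $\xi$ of locally bounded variation with $\xi(0)=0$, put
\[
\Delta_\lambda(t)=\int_0^\infty\lambda^2ze^{-\lambda z}\xi(\sigma(t,z))\dd z=\int_0^tv(\lambda\zeta(s,t))\dd\xi(s).
\]
Evaluating the infimum in \eqref{eq:lindley} at $\sigma(t,z)$ gives
\begin{equation}\label{eq:super}
\Lambda_\lambda[x+\xi]\le\Lambda_\lambda[x]+\Delta_\lambda .
\end{equation}
By the envelope theorem, $\Delta_\lambda$ is also the derivative of $\Lambda_\lambda$ in the direction $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:ic}: necessity]
Let $\mathrm{d}\xi$ be $1_B\,\mathrm{d}s$ or $-1_B\,\mathrm{d}x$ for a bounded Borel set $B$. Then $x+\varepsilon\xi$ is feasible for small $\varepsilon>0$. By dominated convergence and Fubini's theorem, the derivative of $U_A$ at $\varepsilon=0$ is $\int(V-k)\dd\xi$. So $V\le k$ Lebesgue-almost everywhere and $V\ge k$ $\mathrm{d}x$-almost everywhere. The function $V$ is nonincreasing, and it is left-continuous because $\ell$ is upper semicontinuous. Since $k$ is continuous, (IC) follows.
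\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ic}(a)]
Let $\tilde x$ be a best response, which is regular, and put $\xi=\tilde x-x$. By \eqref{eq:super}, $Se^{-\Delta}\le\tilde S\le1$, so the integrals below converge. Since $U_A$ is decreasing in the survival function,
\[
U_A[\tilde x]-U_A[x]\le\int(1-e^{-\Delta})\dd\mu-\int ke^{-\Delta}\dd\xi .
\]
By (IC), $(k-V)\dd\xi=(k-V)\dd\tilde x\ge0$, so we may replace $k$ by $V$. Write $W(s,t)=v(\zeta(s,t))$. By Fubini's theorem it suffices to show, for each $\tau$, that
\begin{equation}\label{eq:key}
\int_0^\tau W(t,\tau)e^{-\Delta(t)}\dd\xi(t)\ge1-e^{-\Delta(\tau)}.
\end{equation}
For $\theta\in[0,1]$ and $t\le\tau$, define
\begin{align*}
\Delta_\theta(t)&=\int_0^t\max\bigl\{W(s,t),\min\{\theta,W(s,\tau)\}\bigr\}\dd\xi(s),\\
G(\theta)&=\int_0^\tau W(t,\tau)e^{-\Delta_\theta(t)}\dd\xi(t).
\end{align*}
Then $G(0)$ is the left side of \eqref{eq:key}. Since $\Delta_1(t)=\int_0^tW(s,\tau)\dd\xi(s)$, the chain rule shows that $G(1)$ is the right side. The functions $\Delta_\theta(t)$ and $G$ are Lipschitz in $\theta$. For almost every $\theta$, the derivative $\partial_\theta\Delta_\theta(t)$ is the $\mathrm{d}\xi$-measure of
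\[
\{s\le t:W(s,t)<\theta\le W(s,\tau)\}.
\]
This set is empty unless $t$ lies in a component $(t_1,t_2)$ of $\{v(\ell)<\theta\}$ with $t_2\le\tau$. In that case the set is $(t_1,t]$. On such a component,
\[
W(t,\tau)=W(t_2,\tau),\qquad \Delta_\theta(t)=\Delta_\theta(t_1)+\theta\bigl(\xi(t)-\xi(t_1)\bigr).
\]
Summing over components gives
\[
G'(\theta)=-\sum W(t_2,\tau)\,e^{-\Delta_\theta(t_1)}\int_0^{\xi(t_2)-\xi(t_1)}ye^{-\theta y}\dd y\le0,
\]
because the last integral is nonnegative for either sign of its upper limit. Hence $G(0)\ge G(1)$.
\end{proof}

Part (b) needs a monotonicity lemma. Let $k_y(t)=ce^{-rt}(1-P(y,t))$, so that $-k_y'(t)=re^{-rt}P_x(y,t)I(y,t)$. The proof extends Wu's argument that $I_x>0$.

\begin{lemma}\label{lem:ratio}
For any prior, $I_x>0$. For $0<\sigma<\tau\le\infty$, the ratio $Q(y)=(k_y(\sigma)-k_y(\tau))/P_x(y,\sigma)$ is increasing in $y$.
\end{lemma}

\begin{proof}
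Both $Q(y)$ and $I(y,\sigma)$ have the form $A=\E[S_\lambda p_\lambda]/\E[S_\lambda v_\lambda]$, where $v_\lambda=v(\lambda\sigma/y)$ and $S_\lambda=\exp(-y(1-e^{-\lambda\sigma/y}))$. For $I$, take $p_\lambda=(c/r)(r+\lambda e^{-\lambda\sigma/y})$. For $Q$, take
\[
p_\lambda=c\bigl(e^{-r\sigma}-e^{-r\tau}e^{-\Gamma_\lambda}\bigr),\qquad \Gamma_\lambda=y\int_{\sigma/y}^{\tau/y}\lambda e^{-\lambda z}\dd z .
\]
In both cases $\partial_yp_\lambda\ge0$, since $\partial_y\Gamma_\lambda=v(\lambda\tau/y)-v(\lambda\sigma/y)$.

Also, $p_\lambda/v_\lambda$ decreases in $\lambda$. For $I$, this holds because $\rho$ and $1/v$ decrease. For $Q$, the same fact about $\rho$ shows that $\Gamma_\lambda/v_\lambda$ decreases, and the elasticity of $p_\lambda$ with respect to $\Gamma_\lambda$ lies in $[0,1]$.

Using $\partial_yS_\lambda=-v_\lambda S_\lambda$,
\[
A'\,\E[S_\lambda v_\lambda]=\E\bigl[S_\lambda(\partial_yp_\lambda-A\,\partial_yv_\lambda)\bigr]-\E\bigl[v_\lambda S_\lambda(p_\lambda-Av_\lambda)\bigr].
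\]
The first expectation is positive. The variable $S_\lambda(p_\lambda-Av_\lambda)$ has mean zero and changes sign from positive to negative as $\lambda$ rises, while $v_\lambda$ increases. So the second expectation is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ic}(b)]
For a regular $\tilde x$, Jensen's inequality gives $\tilde F(t)\le P(\tilde x(t),t)$. Hence $U_A[\tilde x]\le\int\pi_y(\tilde s(y))\dd y$, where
\[
\pi_y(s)=\int_{[s,\infty)}P_x(y,t)\,m(\mathrm{d}t)-k_y(s),\qquad\pi_y(\infty)=0 .
\]
Equality holds for $x$, so it suffices to show that $s(y)$ maximizes $\pi_y$. Put $\omega(t)=P_x(y,t)/P_x(x(t),t)$.

Let $s<s(y)$. We need $\int\omega\dd\eta\le-\int\mathrm{d}k_y$ over $[s,s(y))$, where $x(t)<y$. On this interval $\omega\dd\gamma\le-\mathrm{d}k_y$, because $I_x>0$. This handles dates outside pauses, where $\eta=\gamma$.

On the part of a pause that lies in the interval, let $\bar\omega$ be the running maximum of $\omega$. By \eqref{eq:rectic},
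\[
\int\omega\dd\eta\le\int\bar\omega\dd\eta\le\int\bar\omega\dd\gamma .
\]
Where $\bar\omega=\omega$, use the pointwise inequality again. The remaining dates form intervals $(\sigma,\tau)$ on which $\bar\omega=\omega(\sigma)$. On each of them, Lemma~\ref{lem:ratio} gives
\[
\omega(\sigma)\,\gamma(\sigma,\tau)=P_x(y,\sigma)\,Q(x(\sigma))\le k_y(\sigma)-k_y(\tau).
\]

For $s>s(y)$, we have $x(t)\ge y$ on $[s(y),s)$. Within each pause, $\eta$ gives every initial segment at least as much mass as $\gamma$. The same argument with the running minimum of $\omega$ then reverses every inequality.
\end{proof}

\subsection{Omitted Proofs in Section~\ref{sec:cost}}

\begin{lemma}\label{lem:broad}
Fix the prior, $r$ and $t_0>0$. There is $\kappa>0$ such that, for all small $c$, every optimal contract induces $x(t_0)\ge\kappa c^{-1/3}$.
\end{lemma}

\begin{proof}
Let $F_0(t)=1-\E e^{-\lambda t}$, which bounds every feasible $F$. Offer the constant share $c^{1/3}$. The path $x(t)=tc^{-1/3}$ costs at most $c^{2/3}/r$ and achieves $F\ge F_0-\bar\lambda^2tc^{1/3}/2$. So any best response has $\int e^{-rt}\dd F\ge\int e^{-rt}\dd F_0-O(c^{1/3})$, and the optimal $U_P$ obeys a bound of the same form. On the other hand, $U_P\le\int re^{-rt}F\dd t$. For $t\in[t_0/2,t_0]$,
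\[
F(t)\le P(x(t_0),t)\le F_0(t)-\kappa/(1+x(t_0)).
\]
Combining these inequalities proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
(i) The expected payment is $\int R\dd\eta\ge\int\underline R\dd\eta$. Outside pauses $\eta=\gamma$. Within a pause, $\underline R$ is nonincreasing, and $\eta$ has the same mass as $\gamma$ but places it earlier. So the payment is at least $\int\underline R\dd\gamma$. The frontloaded schedule attains this bound and satisfies \eqref{eq:rectic}, so Theorem~\ref{thm:ic}(b) applies. Formula \eqref{eq:payoff} follows from $R\dd\gamma=re^{-rt}PI\dd t$.

(ii) On an interior path $\eta=\gamma$, so the contract is \eqref{eq:wu} with $x$ in place of $x^*$. I first follow Wu's perturbation argument. If $\Phi_x<0$ somewhere, a small downward bump in $x$ keeps the path interior, lowers the share and raises \eqref{eq:payoff}. Hence $\Phi_x=(1-I)P_x-PI_x\ge0$, which forces $I<1$. The share is then bounded away from one on bounded intervals. So upward bumps are feasible too, and $\Phi_x=0$.

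Suppose $R_t>0$ at a point of the path. We may take it to be a date $t_0$ near which $x$ is $C^1$. On $[t_0,t_0+\varepsilon]$, replace $x$ by
\[
\min\{x(t_0)\,t/t_0,\ x(t_0+\varepsilon)\}.
\]
The new path is rectangular and within $O(\varepsilon)$ of $x$. Since $\Phi_x=0$, the first term of \eqref{eq:payoff} changes by $O(\varepsilon^3)$. Since $\dot x<x/t$, the new path has a pause of length at least $\kappa\varepsilon$, along which $R$ rises at a rate bounded away from zero. So the second term is at least $\kappa\varepsilon^2$. The share changes by $O(\varepsilon)$ on a bounded interval and remains feasible. This contradicts optimality.

(iii) Both $P$ and $x^2P_x$ are smooth in $(1/x,t)$ up to $1/x=0$. So as $x\to\infty$, the function $R/x^2$ and its time derivative converge to
\[
R_\infty(t)=\frac{2F_0(t)}{\E[\lambda^2t^2e^{-\lambda t}]}
\]
and its derivative. By dominated convergence, $R_\infty(t)\to\infty$ as $t\to\infty$. Choose $t_0$ with $R_\infty'(t_0)>0$. Then $R_t(x,t_0)>0$ for all large $x$. Now apply Lemma~\ref{lem:broad} and part (ii).
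\end{proof}

\subsection{Omitted Proofs in Section~\ref{sec:known}}

\paragraph{Truncated paths} Fix a regular $x$ and an approach $y>0$ that it opens. Put $z_0(y)=\ell(s(y))$. After $s(y)$, the truncated path $\min\{x,y\}$ only deepens existing approaches. By \eqref{eq:depth}, it reaches working depth $z\ge z_0(y)$ at date $\varphi(y,z)$ and with cumulative hazard $u(y,z)$, where
\begin{align*}
\varphi(y,z)&=t^\circ+\int_0^y\max\{D(y',s(y)),z\}\dd y',\\
u(y,z)&=\int_0^y\bigl(1-e^{-\max\{D(y',s(y)),z\}}\bigr)\dd y'.
\end{align*}
Call the approaches $y'<y$ with $D(y',s(y))<z$ the \emph{pool}, and let $n(y,z)$ be their mass. Then $\varphi_z=n$ and $u_z=nh$ almost everywhere. At $z=z_0(y)$ we have $(\varphi,u)=(s(y),\Lambda(s(y)))$.

Let $\ell^y(t)$ and $\Lambda^y(t)$ be the working depth and cumulative hazard of the truncated path. By \eqref{eq:lindley}, $\Lambda^y(t)=\int e^{-z}\min\{w(t,z),zy\}\dd z$. For $y<x(t)$, we have $w(t,z)\ge zy$ exactly when $z\le\ell^y(t)$. Hence
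\begin{equation}\label{eq:dy}
\partial_y\Lambda^y(t)=v(\ell^y(t))>0\qquad\text{for almost every }y<x(t).
\end{equation}

For fixed $z$, call each component $(t_1,t_2)$ of the open set $\{\ell<z\}$ an \emph{episode}. Approaches opened by $t_1$ have depth at least $z$ and receive no effort during the episode. So if $s(y)$ lies in the episode,
\begin{equation}\label{eq:episode}
n=y-x(t_1),\qquad\varphi=t_1+zn,\qquad u=\Lambda(t_1)+n(1-h).
\end{equation}
If $t_2<\infty$, then $zx(t_2)-t_2=zx(t_1)-t_1$, and $(\varphi,u)\to(t_2,\Lambda(t_2))$ as $y\uparrow x(t_2)$. If $t_2=\infty$, then $n$ grows without bound along the episode.

Finally, in the original path the first $y$ approaches contribute $u(y,D(y,t))$ to $\Lambda(t)$. Therefore, for $y_0\le x(t)$,
\begin{equation}\label{eq:exp}
e^{\Lambda(t)}=e^{u(y_0,D(y_0,t))}+\int_{y_0}^{x(t)}v(D(y,t))\,\Pi(y,D(y,t))\dd y,
\end{equation}
where $\Pi(y,z)=(1+\rho(z))e^{u(y,z)}$ and the first term is one if $y_0=0$.

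\paragraph{A bound on rents} Let $\psi(H)=(1-e^{-H})/H$. For a pool of mass $n$ at depth $z$, put $H=n(1-h)$, $\beta=b\,\psi(H)$, and
\[
M=\begin{cases}\beta\,(r+g)&\text{if }\beta\ge1,\\ r+g(b-1)/H&\text{if }\beta<1.\end{cases}
\]
Note that $\beta<1$ exactly when $H>H_0(z)$.

\begin{lemma}\label{lem:rent}
For every contract and best response,
\[
U_A\ge c\int_0^\infty e^{-rt}\int_0^{x(t)}\rho M\dd y\dd t,
\]
where the integrand is evaluated at $z=\ell^y(t)$ and $n=n(y,z)$.
\end{lemma}

\begin{proof}
The definition of $\mu$ gives $U_A=\int(e^\Lambda-1)\dd\mu-c\int e^{-rt}\dd x$. Fix $\varepsilon>0$ and let $z_\varepsilon(y)=\max\{z_0(y),\varepsilon\}$. Since $\rho$ decreases and $u$ increases in $z$, for $D\ge z_0(y)$ we have
\[
\Pi(y,D)\ge(1+\rho(z_\varepsilon))\,e^{\Lambda(s(y))}+\int_{z_\varepsilon}^\infty1\{z<D\}\,\Pi_z(y,z)\dd z .
\]
Insert this in \eqref{eq:exp} with $y_0=0$ and integrate against $\mu$. By (IC), $\int v(D(y,t))\,\mu(\mathrm{d}t)=k(s(y))$. Thus
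\begin{equation}\label{eq:rent1}
U_A\ge c\int e^{-rs(y)}\rho(z_\varepsilon)\dd y+\iint_{z>z_\varepsilon(y)}\Pi_z\,N\dd z\dd y,
\end{equation}
where $N(y,z)=\int v(D(y,t))\,1\{D(y,t)>z\}\,\mu(\mathrm{d}t)$.

Fix $z$ and an episode $(t_1,t_2)$. All approaches opened in it have depth below $z$ before $t_2$, and depth $\zeta(t_2,t)$ at each $t\ge t_2$. So $N$ is the same for all of them. It is zero if $t_2=\infty$, and otherwise $0\le N\le V(t_2)\le k(t_2)$. In particular,
\[
|\Pi_z|N\le ce^{-rs(y)}\bigl(|\rho'|+(1+\rho)yh\bigr),
\]
which is integrable over $z>\varepsilon$ and $y$ because $x$ is regular. This justifies changing the order of integration.

We have $\Pi_z=e^u(\rho'+(1+\rho)nh)$. For a finite episode, \eqref{eq:episode} gives
\[
\int_{x(t_1)}^{x(t_2)}\Pi_z\dd y=n\,e^{\Lambda(t_2)}\,\frac hv\,(1-\beta),
\]
with $n$ and $\beta$ evaluated at $y=x(t_2)$. Put $f=(h/v)(\beta-1)^+$. The episode's contribution to the double integral in \eqref{eq:rent1} is then at least
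\[
-ce^{-rt_2}nf=-c\int_{x(t_1)}^{x(t_2)}\partial_y\bigl(e^{-r\varphi}nf\bigr)\dd y .
\]
For an infinite episode the contribution is zero. So is the last integral, since $f=0$ for large $n$.

For the first term of \eqref{eq:rent1}, use
\[
e^{-rs(y)}\rho(z_\varepsilon)\ge e^{-r\varphi(y,z_\varepsilon)}\rho(z_\varepsilon)=-\int_{z_\varepsilon}^\infty\partial_z\bigl(e^{-r\varphi}\rho\bigr)\dd z .
\]
Since $\varphi_z=n$ and $\varphi_y=z$, we obtain
\[
U_A\ge c\iint_{z>z_\varepsilon(y)}e^{-r\varphi}\Bigl[rn\rho+\frac hv(b-1)+rznf-\partial_n(nf)\Bigr]\dd z\dd y .
\]
If $\beta<1$, then $f=0$ and the bracket equals $n\rho(r+g(b-1)/H)$. If $\beta>1$, then $\partial_n(nf)=(h/v)(be^{-H}-1)$ and the bracket equals $n\rho\beta(r+g)$. In both cases it is $n\rho M\ge0$. Let $\varepsilon\downarrow0$ and substitute $t=\varphi(y,z)$, so that $\mathrm{d}t=n\dd z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
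\textbf{Step 1: an upper bound on $U_P$.} Write $z=\ell^y(t)$ and $u=\Lambda^y(t)$. By \eqref{eq:dy}, $F(t)=\int_0^{x(t)}e^{-u}v\dd y$. Since $\partial_t\Lambda^y=h$ after $s(y)$, we also have $k(s(y))=c\int_{s(y)}^\infty e^{-rt-u}(r+h)\dd t$. So
\[
U_P+U_A=\int_0^\infty e^{-rt}\int_0^{x(t)}e^{-u}\bigl(rv-c(r+h)\bigr)\dd y\dd t .
\]
Subtract the bound in Lemma~\ref{lem:rent} and change variables by $\mathrm{d}u=v\dd y$:
\begin{equation}\label{eq:upper}
U_P\le\int_0^\infty e^{-rt}\int_0^{\Lambda(t)}j\dd u\dd t,\qquad
j=e^{-u}\Bigl(r-\frac{c(r+h)}v\Bigr)-\frac{c\rho M}v .
\end{equation}

\textbf{Step 2: rectangular states.} The rectangular state with cumulative hazard $u\in(0,t)$ at date $t$ has depth $\hat z$, where $g(\hat z)=u/t$. At such a state, direct differentiation gives
\[
I=\frac{c(r+h)}{rv},\qquad I_x=\frac{c\,\hat z\rho\,(r+g)}{r\,v\,x},\qquad R_t=e^u\,\frac hv\bigl(1-b\psi(u)\bigr).
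\]
Let $j_0(u,t)=r\,\partial\Phi/\partial u$, holding $t$ fixed. Then $j_0=re^{-u}\Theta$, where
\begin{equation}\label{eq:theta}
\Theta=1-I-RI_x=1-\frac{c(r+h)}{rv}-\frac{c\,\rho b\,(r+g)}{rv}\cdot\frac{e^u-1}{u}.
\end{equation}
As $u$ rises from $0$ to $t$, the depth $\hat z$ falls from $\infty$ to $0$, and $\Theta$ falls strictly from $1-c$ to $-\infty$. So $j_0$ changes sign once, at the cumulative hazard $u^*(t)$ of the state $(x^*(t),t)$. Thus $\int_0^tj_0^+\dd u=r\Phi(x^*(t),t)$.

\textbf{Step 3: comparison.} Let $c\ge\overline c$, and consider a truncated path at date $t$. All its approaches have depth at least $z$, so $u=\int g(D)D\dd y\le g(z)t$. Hence $z\le\hat z$, with equality only at a rectangular state. Also $H\le u$.

If $\beta\ge1$, then $j\le j_0(u,t)$, with strict inequality unless $z=\hat z$. This holds because $(r+h)/v$, $\rho b(r+g)/v$ and $\psi$ are decreasing.

If $\beta<1$, then $u\ge H>H_0(z)>1$, where the last inequality uses $b\ge2$. The function $e^H(r+g(b-1)/H)$ is strictly increasing for $H>1$. So the definition of $\overline c$ gives
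\[
rv-c(r+h)\le c\rho e^{H_0}\Bigl(r+\frac{g(b-1)}{H_0}\Bigr)<c\rho\,e^uM,
\]
that is, $j<0$. In both cases $j\le j_0^+$, and \eqref{eq:upper} yields
\begin{equation}\label{eq:final}
U_P\le\int_0^\infty re^{-rt}\Phi(x^*(t),t)\dd t .
\end{equation}
Equality requires, for almost every $t$, that $\Lambda(t)=u^*(t)$ and that $z=\hat z$ for almost every $u<u^*(t)$. Letting $y\uparrow x(t)$ shows that it requires $x=x^*$.

\textbf{Step 4: the thresholds.} Since $H_0=b(1-e^{-H_0})$, we have $b-1\le H_0\le b$. With $b\ge2$, this gives $1/2\le(b-1)/H_0\le1$. As $g\le1$, it follows that $\underline c\le\overline c\le\underline c\,(r+1)/(r+1/2)$. Next, $(1-h)^2\ge v$ implies $b\psi(z)\ge1$, so $H_0\ge z$. Thus $\rho e^{H_0}\ge z/v\ge e$, and $\overline c\le1/(1+e)$.

\textbf{Step 5: attainment.} At $u=H_0(\hat z)$ we have $b(e^u-1)/u=e^{H_0}$. So by \eqref{eq:theta}, $c\ge\underline c$ implies $\Theta<0$ whenever $u>H_0(\hat z)$. Hence $R_t\le0$ along $x^*$.

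Regard $\Theta$ as a function of $(x,t)$, so that $\Theta_x<0$. At fixed $x$, both $I$ and $I_x$ decrease in $t$, so $\Theta_t>0$ along $x^*$. At fixed depth, $\Theta$ decreases in $u$, so $\Theta_t+\Theta_x\,x/t<0$. The implicit function theorem now gives $0<\dot x^*<x^*/t$.

Also, $\Theta=0$ implies $I<1$. So depth is bounded away from zero, $x^*(0+)=0$, and \eqref{eq:wu} is a contract. By Theorem~\ref{thm:cost}(i) it induces $x^*$ and attains \eqref{eq:final}. It is the only contract that induces $x^*$, because $x^*$ has no pauses. This proves (i).

\textbf{Step 6: part (ii).} If $c<\underline c$, there is a depth $z$ such that $\Theta>0$ at the rectangular state with depth $z$ and $u=H_0(z)$. Let $t$ be the date of that state. By Theorem~\ref{thm:cost}(ii), an optimal interior path has $\Theta=0$ at $t$. It therefore has a larger $u$ and a smaller depth. Then $b\psi(u)<1$, so $R_t>0$, which contradicts Theorem~\ref{thm:cost}(ii).
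\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminal}]
Let $(m,x)$ be optimal, and let $c$ be small.

\textbf{Step 1: the state at $T$.} By Lemma~\ref{lem:broad}, $X=x(1)\ge\kappa c^{-1/3}$. Since $w(T,z)\ge\min\{zX,T-1\}$,
\[
\Lambda(T)\ge X\bigl(1-e^{-(T-1)/X}\bigr)\ge(T-1)/2=\log(1/c).
\]
I claim that $\ell\le1/4$ on $(0,T]$. Let $s_1=s(X)\le1$. For $t\ge s_1$ we have $\ell(t)\le t/X$, which handles $[s_1,T]$. It also gives
\[
k(s_1)=V(s_1)\le v(2/X)\,\mu[s_1,\infty)+V(2).
\]
Now $V(2)\le k(2)\le e^{-r}k(s_1)$ and $k(s_1)\ge ce^{-r-1}$. Hence $\mu[s_1,\infty)\ge\kappa c/v(2/X)$. For $0<s\le s_1$, condition (IC) gives $c\ge V(s)\ge v(\ell(s))\,\mu[s_1,\infty)$. So $v(\ell(s))\le v(2/X)/\kappa$, which proves the claim.

\textbf{Step 2: a new contract.} Let $x'=\min\{x,x(T)\}$, and abbreviate $\varphi(z)=\varphi(x(T),z)$ and $u(z)=u(x(T),z)$. For $t>T$ put $z(t)=\zeta(T,t)$. By \eqref{eq:depth}, $\varphi(z(t))\le t$ and $u(z(t))\le\Lambda(t)$. Let $t^\dagger\in(T,\infty]$ be the first positive date at which $\ell\ge1$. Construct $\mu'$ from $\mu$ as follows.
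\begin{itemize}
\item Keep the mass on $(0,T]$ in place.
\item Move mass at $t\in(T,t^\dagger)$ to date $\varphi(z(t))$.
\item Multiply mass at $t\ge t^\dagger$ by $v(z(t))/v(1/4)$ and move it to date $\varphi(1/4)$.
\end{itemize}
Let $m'$ consist of $m$ on $(0,T]$ together with the moved mass divided by $S'$. Then $\mu'$ is the measure associated with $(m',x')$.

For $s\le T$, mass from $t>T$ contributes $v(\max\{\zeta(s,T),z(t)\})$ to the marginal value both before and after the move. In the third case this uses $\zeta(s,T)\le1/4$. So $V'(s)=V(s)$, and also $k'(s)=k(s)$.

For $s>T$, let $z$ satisfy $\varphi(z)=s$, and let $\tau$ be the first date after $T$ at which $\ell\ge z$. If there is no such date, $V'(s)=0$. Otherwise only mass from dates $t\ge\tau$ contributes to $V'(s)$, and each unit contributes at most $v(z(t))=v(\zeta(\tau,t))$. Since $\tau\ge s$ and $\Lambda(\tau)\ge u(z)=\Lambda'(s)$,
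\[
V'(s)\le V(\tau)\le k(\tau)\le k'(s).
\]
So $(m',x')$ satisfies (IC).

\textbf{Step 3: the new contract is cheaper.} For $t>T$ define
\begin{align*}
B(t)&=e^{\Lambda(t)}-\int_T^te^{\Lambda(s)}v(\zeta(s,t))\dd x(s),\\
B'(t)&=\begin{cases}e^{u(z(t))}&\text{if }t<t^\dagger,\\ e^{u(1/4)}\,v(z(t))/v(1/4)&\text{if }t\ge t^\dagger.\end{cases}
\end{align*}
Since $m=e^\Lambda(\mu-k\dd x)$ and $k=V$ on the support of $\mathrm{d}x$, we have $m(T,\infty)=\int_{(T,\infty)}B\dd\mu$. A unit of $\mu$ at $t$ becomes $B'(t)$ units of $m'$.

Let $t<t^\dagger$. Apply \eqref{eq:exp} with $y_0=x(T)$, and use $u(y,\cdot)\ge\Lambda(s(y))\ge\log(1/c)$ and $\zeta<1$. This gives
\begin{equation}\label{eq:early}
B(t)-B'(t)\ge\frac{\rho(1)}c\int_T^tv(\zeta(s,t))\dd x(s),\qquad\rho(1)=\frac1{e-2}>1 .
\end{equation}

Let $t\ge t^\dagger$. Put $x^\dagger=x(t^\dagger)$, $q=1-1/e$ and $z=z(t)\ge1$. At date $t$, the first $x^\dagger$ approaches all have depth $z$. Before $t^\dagger$ we have $\Lambda(s)\le qx(s)$. So \eqref{eq:exp} with $y_0=x^\dagger$ gives
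\[
B(t)\ge e^{x^\dagger(1-e^{-z})}-\frac{v(z)}q\,e^{qx^\dagger}\ge\frac14e^{qx^\dagger}.
\]
For $z\le3/2$, the last step uses $v(3/2)/q<3/4$. For $z>3/2$, it holds because $x^\dagger$ is large. Also $B'(t)\le e^{x^\dagger/4}/v(1/4)$. Since $q>1/4$ and $x^\dagger\ge\kappa c^{-1/3}$, for small $c$ we get
\begin{equation}\label{eq:late}
B(t)-B'(t)>1+(x^\dagger+1)/c .
\end{equation}

In particular $B\ge B'$. For $\tau\ge T$, no mass is moved to a later date, so
\[
m(\tau,\infty)\ge\int_{(\tau,\infty)}B\dd\mu\ge m'(\tau,\infty).
\]
For $\tau<T$, we have $m(\tau,\infty)-m'(\tau,\infty)=\int_{(T,\infty)}(B-B')\dd\mu\ge0$. The new share is thus weakly lower at every date, so it is a contract. By Theorem~\ref{thm:ic}(a), it induces $x'$.

\textbf{Step 4: the principal's gain.} Since $S\dd m\le\mathrm{d}\mu$, the original promises dated after $T$ cost at least $\int_{(T,\infty)}(B-1)\dd\mu$. Their replacements cost $B'-1$ per unit of $\mu$ before $t^\dagger$, and at most $B'$ per unit from $t^\dagger$ on.

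It remains to bound the loss in $\int re^{-rt}F\dd t$. By \eqref{eq:dy}, dropping the approaches opened in $(T,t^\dagger)$ loses at most
\[
\int_T^{t^\dagger}e^{-rs}S\dd x=\frac1c\int_T^{t^\dagger}V\dd x
=\frac1c\int_{(T,\infty)}\int_T^{\min\{t,t^\dagger\}}v(\zeta(s,t))\dd x(s)\,\mu(\mathrm{d}t).
\]
If $x$ ever exceeds $x^\dagger$, let $s^\dagger\ge t^\dagger$ be the date at which it starts to do so. Dropping all approaches beyond $x^\dagger$ loses at most
\[
e^{-rs^\dagger}S(s^\dagger)=V(s^\dagger)/c\le\mu[t^\dagger,\infty)/c .
\]
Therefore the principal gains at least
\[
\int_{(T,t^\dagger)}\Bigl[B-B'-\frac1c\int_T^tv(\zeta(s,t))\dd x(s)\Bigr]\dd\mu
+\int_{[t^\dagger,\infty)}\Bigl[B-B'-1-\frac{x^\dagger+1}c\Bigr]\dd\mu .
\]
By \eqref{eq:early}, \eqref{eq:late} and optimality, $\mu[t^\dagger,\infty)=0$ and
\[
0=\int_{(T,\infty)}\int_T^tv(\zeta(s,t))\dd x(s)\,\mu(\mathrm{d}t)=\int_T^\infty k\dd x .
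\]
So $x$ is constant after $T$. The working depth then rises without bound, so $t^\dagger<\infty$. Since $\mu[t^\dagger,\infty)=0$, we have $m[t^\dagger,\infty)=0$, and $\alpha=0$ after $t^\dagger$. Finally, $\Lambda(t)\to x(T)$, so the problem is never solved with probability $e^{-x(T)}$.
\end{proof}

\end{document}
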